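\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\om}{{\Omega_0}}
\newcommand{\cha}{\mathbf{1}_{\Omega_0}}
\newcommand{\out}{\mathbf{1}_{\mathbb{R}^m\setminus\Omega_0}}

\begin{document}

\title{A short proof of the approximate inverse theorem for semi-linear PDEs on unbounded domains}
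\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cadiot, Lessard and Nave showed that an approximate inverse of a linearized periodic problem on a cube yields an approximate inverse on $\R^m$, with a computable error. We give a short, self-contained proof of this result, with the same bounds and in every dimension. Invertibility is deduced from the fact that a surjective square matrix is injective, so no compactness or Fredholm theory is needed. The error estimates follow from one pointwise bound and three triangle inequalities on the lattice of periods. The constant $C(d)$, left unspecified in the original statement, becomes explicit. We also determine exactly when the kernels in the statement decay exponentially.
\end{abstract}

\begin{center}
{\small\textbf{Key words.} Semi-linear PDEs, Unbounded domains, Approximate inverse, Periodization, Computer-assisted proof}
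\end{center}

\section{Introduction}

In this paper, we revisit the result behind the spectral method of Cadiot, Lessard and Nave \cite{CLN} for proving the existence of localized solutions of
\[
\F(u):=\mL u+\G(u)-\psi=0\quad\text{on }\R^m .
\]
Here $\mL$ is an invertible differential operator with constant coefficients and $\G$ is a polynomial nonlinearity of lower order. The method starts from an approximate solution $u_0$ supported in the closure of a cube $\om=(-d,d)^m$. A Newton--Kantorovich argument then requires an operator $\A$ with $\|I-\A D\F(u_0)\|<1$.

The main result of \cite{CLN} builds $\A$ from a matrix acting on Fourier coefficients, and it has two parts. The first, \cite[Theorem 3.5]{CLN}, bounds $\|I-\A D\F(u_0)\|$ by $Z_1+\cZ_u$, where $Z_1$ is the corresponding bound for the periodic problem on $\om$. It also shows that $\A$ and $D\F(u_0)$ are invertible when this sum is less than one. The second, \cite[Theorem 3.9]{CLN}, reduces $\cZ_u$ to inner products of Fourier coefficients. We prove both, as Theorems \ref{th:inverse} and \ref{th:Zu}. All numbers quoted from \cite{CLN} refer to its arXiv version.

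Earlier computer-assisted proofs on unbounded domains controlled the linearization through eigenvalue enclosures; see \cite{NPW}. The construction of \cite{CLN} has since been used for the planar Swift--Hohenberg equation \cite{SH}, for systems \cite{GS,Thomas}, on a strip \cite{strip} and in stability problems \cite{stab}. These works adapt the estimates, and in \cite{GS} tighten them, for the equations at hand. The only proof of the general statement that we know of is the original one.

That proof has two substantial steps. For invertibility, it shows that $D\G(u_0)$ maps into $H^1$, deduces from the Rellich--Kondrachov theorem that $D\G(u_0)\mL^{-1}$ is compact, and applies the Fredholm alternative. For $\cZ_u$, it computes the Fourier coefficients of the error and resums their squares with a Dirac comb. This leads to a series of triple integrals, the inner ones taken over the complement of two cubes. The inequality that controls this series is stated in \cite{CLN} without proof in dimension $m$, and is worked out there only for $m=1$.

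We need neither step. First, the Neumann series shows that $\A$ is onto. Up to the factor $\mL^{-1}$, the operator $\A$ is the direct sum of a square matrix and an identity, so it is invertible. Second, cut the solution $w$ of the adjoint linear problem on $\R^m$ into pieces $w_k$, one for each translate of the cube. The squared error outside $\om$ is $\sum_{k\ne0}\|w_k\|^2$, and the squared error inside is $\|\sum_{k\neq 0}w_k\|^2$. They differ only by cross terms, and the triangle inequality shows that each cross term carries a factor $e^{-4ad}$, where $a$ is the decay rate of the kernel.

The construction of $\A$, the splitting $Z_1+\cZ_u$ and the Cauchy--Schwarz estimate of the exterior error are due to \cite{CLN}. Reducing the injectivity of an approximate inverse to its finite block is a familiar device in sequence spaces; see for instance \cite[Section 4.3]{WMG}. Periodization is classical \cite[Chapter VII]{SW}, and is the physical-space form of the Dirac comb computation in \cite{CLN}. The factorization along lines in Lemma \ref{lem:decay} is also classical; compare \cite[Lemma 11.1.4]{H}. What we add is the treatment of the cross terms, and the resulting proof. No result of \cite{CLN} is used.

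One point needs care. The second theorem is expressed through constants $C_\alpha,a$ describing the exponential decay of certain kernels. Their existence is asserted in \cite[Lemma 3.7]{CLN}, but it can fail for non-elliptic $\mL$. We prove the decay in every case in which it is true, and we prove the theorem for every valid choice of the constants.

Section \ref{sec:setup} fixes the setting and Section \ref{sec:main} contains the whole proof. Section \ref{sec:constants}, on which the proof does not depend, discusses the constants and recovers the one used in \cite{CLN} for the Kawahara equation.

\section{Set-up of the problem}\label{sec:setup}

\subsection{The equation and its linearization}

We write $L^p=L^p(\R^m)$ and $\hat u(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}dx$. The symbols $|\cdot|_1$ and $|\cdot|_\infty$ denote the usual norms on $\C^m$. A bounded function and the operator of multiplication by it have the same name.

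Let $\psi\in L^2$, and let $\mL$ have a polynomial symbol $l$, so that $\widehat{\mL u}=l\hat u$. Let $\G(u)$ be a polynomial, with no constant or linear term, in the derivatives $\partial^\alpha u$, where $\alpha$ ranges over a finite set $J$ of multi-indices. Put
\[
H^l:=\{u\in L^2: l\hat u\in L^2\},\qquad \|u\|_l:=\|\mL u\|_2,\qquad \mu_\alpha(\xi):=\frac{(2\pi i\xi)^\alpha}{l(\xi)} .
\]

\begin{assumption}\label{ass}
We have $\inf_{\R^m}|l|>0$, and $\mu_\alpha\in L^1\cap L^\infty$ for every $\alpha\in J$.
\end{assumption}

This says that $\mL:H^l\to L^2$ is an isometric isomorphism, and that $\K_\alpha:=\partial^\alpha\mL^{-1}$ is bounded on $L^2$ and has an integrable symbol. These are the properties under which \cite[Section 3]{CLN} works and defines its objects (for integrability, see \cite[Remark 2.9]{CLN}). If $l$ is elliptic, as it always is for $m=1$, Assumption \ref{ass} and \cite[Assumptions 2.1 and 2.3]{CLN} both mean that $l$ has no real zero and that $|\alpha|_1<\deg l-m$ on $J$.

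Plancherel's identity and the Cauchy--Schwarz inequality give $\|\partial^\alpha u\|_2\le\|\mu_\alpha\|_\infty\|u\|_l$ and $\|\partial^\alpha u\|_\infty\le\|\mu_\alpha\|_2\|u\|_l$. Hence $\F:H^l\to L^2$ is a continuous polynomial map. Fix $d>0$, $\om=(-d,d)^m$, and $u_0\in H^l$ supported in $\overline{\om}$. Then
\begin{equation}\label{eq:DF}
D\F(u_0)\mL^{-1}=I+\sum_{\alpha\in J}v_\alpha\K_\alpha .
\end{equation}
Each $v_\alpha$ is a polynomial without constant term in the functions $\partial^\beta u_0$, $\beta\in J$. It is therefore bounded and supported in $\overline{\om}$.

\subsection{The periodic problem}

For $n\in\Z^m$ let $\tilde n:=n/(2d)$. Define $\gamma:L^2\to\ell^2$ and $\gamma^\dagger:\ell^2\to L^2$ by
\[
\gamma(u)_n:=\frac1{|\om|}\int_\om u(x)e^{-2\pi i\tilde n\cdot x}dx,\qquad
\gamma^\dagger(U)(x):=\cha(x)\sum_{n\in\Z^m} U_ne^{2\pi i\tilde n\cdot x},
\]
and put $\Gamma^\dagger(T):=\gamma^\dagger T\gamma$ for a bounded operator $T$ on $\ell^2$. By Parseval's identity, $|\om|^{-1/2}\gamma^\dagger$ is unitary from $\ell^2$ onto $L^2(\om)$. With this identification,
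\begin{equation}\label{eq:split}
L^2=\ell^2\oplus L^2(\R^m\setminus\om),\qquad \Gamma^\dagger(T)=T\oplus0 .
\end{equation}

Let $L$ and $K_\alpha=\partial^\alpha L^{-1}$ be the diagonal operators with entries $l(\tilde n)$ and $\mu_\alpha(\tilde n)$. Let $X^l:=L^{-1}\ell^2$, with norm $\|U\|_l:=\|LU\|_2$. The map $F:X^l\to\ell^2$ is the periodic version of $\F$, in which products become discrete convolutions. Set $U_0:=\gamma(u_0)$ and $V_\alpha:=\gamma(v_\alpha)$. Since $u_0$ is supported in $\overline\om$, we have $(U_0)_n=|\om|^{-1}\hat u_0(\tilde n)$, and so $\gamma(\partial^\beta u_0)=\partial^\beta U_0$ for $\beta\in J$. Thus $DF(U_0)$ has the same coefficients $v_\alpha$ as $D\F(u_0)$, that is,
\begin{equation}\label{eq:DFper}
\big(DF(U_0)L^{-1}\big)\oplus I=I+\sum_{\alpha\in J}v_\alpha\Gamma^\dagger(K_\alpha).
\end{equation}
Operator norms on $L^2$ or $\ell^2$ are written $\|\cdot\|_2$, those on $H^l$ or $X^l$ are written $\|\cdot\|_l$, and $\|\cdot\|_{2,l}$ is the norm from $L^2$ to $H^l$.

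\section{The approximate inverse of \boldmath$D\F(u_0)$\unboldmath}\label{sec:main}

\subsection{Construction and invertibility}

Let $\pi^N$ be the projection of $\ell^2$ onto the modes $|n|_\infty\le N$, and let $\pi_N:=I-\pi^N$. Given any matrix $B^N=\pi^NB^N\pi^N$, define as in \cite{CLN}
\[
B:=B^N+\pi_N,\qquad A:=L^{-1}B,\qquad \B:=\Gamma^\dagger(B)+\out,\qquad \A:=\mL^{-1}\B .
\]
By \eqref{eq:split}, $\B=B\oplus I$ is the orthogonal direct sum of the square matrix $B^N$ and an identity operator. In particular, $\|\B\|_2=\max\{1,\|B^N\|_2\}$.

\begin{theorem}[{\cite[Theorem 3.5]{CLN}}]\label{th:inverse}
Let $Z_1$ and $\cZ_u$ satisfy
\begin{equation}\label{eq:bounds}
\|I-ADF(U_0)\|_l\le Z_1,\qquad
\max\{1,\|B^N\|_2\}\sum_{\alpha\in J}\big\|\big(\Gamma^\dagger(K_\alpha^*)-\K_\alpha^*\big)\overline{v_\alpha}\big\|_2\le\cZ_u ,
\end{equation}
and let $\cZ_1:=Z_1+\cZ_u$. Then $\|I-\A D\F(u_0)\|_l\le\cZ_1$. If $\cZ_1<1$, then $\A:L^2\to H^l$ and $D\F(u_0):H^l\to L^2$ have bounded inverses, and
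\[
\|D\F(u_0)^{-1}\|_{2,l}\le\frac{\max\{1,\|B^N\|_2\}}{1-\cZ_1}.
\]
\end{theorem}

\begin{proof}
Let $\M:=D\F(u_0)\mL^{-1}$ and $M:=DF(U_0)L^{-1}$. As $\mL$ and $L$ are isometric isomorphisms, we have $\|I-\A D\F(u_0)\|_l=\|I-\B\M\|_2$ and $\|I-ADF(U_0)\|_l=\|I-BM\|_2$. By \eqref{eq:DF} and \eqref{eq:DFper},
\[
I-\B\M=\big((I-BM)\oplus0\big)+\B\sum_{\alpha\in J}v_\alpha\big(\Gamma^\dagger(K_\alpha)-\K_\alpha\big).
\]
The terms of the sum are the adjoints of the operators in \eqref{eq:bounds}. Hence $\|I-\B\M\|_2\le\cZ_1$.

If $\cZ_1<1$, the Neumann series inverts $\B\M$, with $\|(\B\M)^{-1}\|_2\le(1-\cZ_1)^{-1}$. So $\B$ is onto, and so is its block $B^N$. Being a square matrix, $B^N$ is invertible. Therefore $\B$ is invertible, and so is $\M$, with $\M^{-1}=(\B\M)^{-1}\B$. The claims follow from $\A=\mL^{-1}\B$ and $D\F(u_0)=\M\mL$.
\end{proof}

\subsection{Decay of the kernels}

The operator $\K_\alpha^*$ is convolution with the continuous function $f_\alpha$ defined by $\widehat{f_\alpha}=\overline{\mu_\alpha}$. The bound on $\cZ_u$ is expressed through constants $C_\alpha,a>0$ such that
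\begin{equation}\label{eq:decay}
|f_\alpha(x)|\le C_\alpha e^{-a|x|_1}\qquad\text{for all }x\in\R^m .
\end{equation}
The next lemma supplies them when $l$ has no zero in some tube $T_\rho:=\{\zeta\in\C^m:|\operatorname{Im}\zeta|_\infty<\rho\}$. This is automatic for elliptic $l$: the zeros with $|\operatorname{Im}\zeta|_\infty\le1$ then form a compact set disjoint from $\R^m$. In general the condition is necessary, by Proposition \ref{prop:converse}.

\begin{lemma}\label{lem:decay}
Suppose that $l$ has no zero in $T_\rho$. Let $0<r<\rho$ and $\theta:=\big(\frac{\rho+r}{\rho-r}\big)^{\deg l}$. Then \eqref{eq:decay} holds for all $\alpha\in J$, with $a=2\pi r$ and $C_\alpha=\theta\|\mu_\alpha\|_1$.
\end{lemma}

\begin{proof}
Let $\xi\in\R^m$ and $h\in\C^m$ with $|h|_\infty\le r$. The roots $t_j$ of $t\mapsto l(\xi+th)$ satisfy $|t_j|\ge\rho/r$. Hence $|l(\xi+h)/l(\xi)|=\prod_j|1-1/t_j|$ lies between $(1-r/\rho)^{\deg l}$ and $(1+r/\rho)^{\deg l}$.

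Let $\sigma(\xi)\in\{\pm1\}^m$ be the vector of signs of $\xi$, and let $\eta\in\R^m$ with $|\eta|_\infty\le r$. Take $h=i\eta$ and $h=r\sigma(\xi)$ above. Since $|\xi_j+i\eta_j|\le|\xi_j+r\sigma_j(\xi)|$, we obtain $|\mu_\alpha(\xi+i\eta)|\le\theta\,|\mu_\alpha(\xi+r\sigma(\xi))|$. The map $\xi\mapsto\xi+r\sigma(\xi)$ translates the orthants to disjoint sets, so $\|\mu_\alpha(\cdot+i\eta)\|_1\le C_\alpha$.

A rational function of one variable that is integrable on a line vanishes at infinity. Fubini's and Cauchy's theorems therefore let us shift the contour one coordinate at a time:
\[
\overline{f_\alpha(x)}=\int\mu_\alpha(\xi)e^{-2\pi ix\cdot\xi}d\xi=e^{2\pi x\cdot\eta}\int\mu_\alpha(\xi+i\eta)e^{-2\pi ix\cdot\xi}d\xi .
\]
The choice $\eta=-r\sigma(x)$ gives \eqref{eq:decay}.
\end{proof}

\subsection{The bound \boldmath$\cZ_u$\unboldmath}

From now on $q:=e^{-2ad}$, and $\sum'$ denotes summation over ordered pairs $(j,k)$ of \emph{distinct, nonzero} elements of $\Z^m$. The cross terms described in the introduction are measured by
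\[
\Sigma(d):=\int_\om{\sum}'\,e^{-a|y+2dj|_1-a|y+2dk|_1}\,dy .
\]

\begin{lemma}\label{lem:lattice}
We have $2^m\Sigma(d)\le C(d)e^{-4ad}$, where $C(d):=(2m)!\,(100d)^m\big(1+\frac1{2ad}\big)^{2m+1}$.
\end{lemma}

\begin{proof}
Let $y\in\om$ and $s:=|y+2dj|_1+|y+2dk|_1$. Coordinate by coordinate, $y$ is no farther from the origin than $y+2dj$ or $y+2dk$. Three triangle inequalities therefore give
\[
s\ge 2d\,p,\qquad p:=\max\{|j|_1,\ |k|_1,\ |j-k|_1\}.
\]
For distinct nonzero $j,k$ we have $p\ge2$, because $|j|_1=|k|_1=1$ forces $|j-k|_1=2$. At most $(2p+1)^{2m}$ pairs share a given value of $p$. So the integrand is at most
\[
\sum_{p\ge2}(2p+1)^{2m}q^p\le 5^{2m}q^2\sum_{n\ge0}(n+1)^{2m}q^n\le\frac{5^{2m}(2m)!\,q^2}{(1-q)^{2m+1}},
\]
where we used $(n+1)^{2m}\le(2m)!\binom{n+2m}{2m}$. Finally, $|\om|=(2d)^m$ and $(1-q)^{-1}\le1+\frac1{2ad}$.
\end{proof}

As in \cite{CLN}, split the error into its parts outside and inside the cube:
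\[
\cZ_{u,1}^\alpha:=\big\|\out\K_\alpha^*\overline{v_\alpha}\big\|_2,\qquad
\cZ_{u,2}^\alpha:=\big\|\cha\big(\K_\alpha^*-\Gamma^\dagger(K_\alpha^*)\big)\overline{v_\alpha}\big\|_2 .
\]
By orthogonality, \eqref{eq:bounds} allows the choice $\cZ_u=\max\{1,\|B^N\|_2\}\sum_\alpha\big((\cZ_{u,1}^\alpha)^2+(\cZ_{u,2}^\alpha)^2\big)^{1/2}$. Let $E_1$ and $E_2$ be the sequences of Fourier coefficients on $\om$ of
\[
e_1(x):=q^{-1}\Big(1-\prod_{i=1}^m\big(1-q\cosh(2ax_i)\big)\Big),\qquad e_2(x):=\prod_{i=1}^m\cosh(2ax_i).
\]
For $n\in\Z$, integrating two exponentials shows that $\cosh(2at)$ has coefficients $c_n=\frac{(-1)^n2a\sinh(2ad)}{d\,(4a^2+(\pi n/d)^2)}$ on $(-d,d)$. Hence, with $\delta$ the Kronecker symbol,\footnote{The formulas printed in \cite[Theorem 3.9]{CLN} have $\tilde n_i^2$ where this computation gives $(2\pi\tilde n_i)^2$.}
\[
(E_1)_n=q^{-1}\Big(\delta_n-\prod_{i=1}^m(\delta_{n_i}-qc_{n_i})\Big),\qquad (E_2)_n=\prod_{i=1}^m c_{n_i}\qquad(n\in\Z^m).
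\]
By Parseval's identity, for $\nu=1,2$,
\begin{equation}\label{eq:parseval}
(V_\alpha^*,V_\alpha*E_\nu)_2:=\sum_n\overline{(V_\alpha)_n}\,(V_\alpha*E_\nu)_n=\frac1{|\om|}\int_\om|v_\alpha|^2e_\nu .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.9]{CLN}}]\label{th:Zu}
Let $\alpha\in J$, let $C_\alpha$ and $a$ satisfy \eqref{eq:decay}, and let $C(d)$ be the rational function of $d$ in Lemma \ref{lem:lattice}. Then
\begin{align}
(\cZ_{u,1}^\alpha)^2&\le e^{-2ad}\,|\om|\,\frac{C_\alpha^2}{a^m}\,(V_\alpha^*,V_\alpha*E_1)_2,\label{eq:Zu1}\\
\big|(\cZ_{u,2}^\alpha)^2-(\cZ_{u,1}^\alpha)^2\big|&\le e^{-4ad}\,C(d)\,C_\alpha^2\,|\om|\,(V_\alpha^*,V_\alpha*E_2)_2 .\label{eq:Zu2}
\end{align}
\end{theorem}

The statement in \cite{CLN} is \eqref{eq:Zu1} together with the upper bound on $\cZ_{u,2}^\alpha$ contained in \eqref{eq:Zu2}, for an unspecified algebraic $C(d)$ independent of $\alpha$.

\begin{proof}
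Let $\|u\|_2=1$, $v:=\overline{v_\alpha}u$ and $w:=\K_\alpha^*v=f_\alpha*v$. By \eqref{eq:decay} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pointwise}
|w(y)|^2\le C_\alpha^2\int_\om e^{-2a|y-x|_1}|v_\alpha(x)|^2dx\qquad\text{for all }y\in\R^m .
\end{equation}
For $x\in\om$ we have $\int_{-d}^de^{-2a|t-x_i|}dt=a^{-1}(1-q\cosh(2ax_i))$, and hence $\int_{\R^m\setminus\om}e^{-2a|y-x|_1}dy=a^{-m}q\,e_1(x)$. Integrating \eqref{eq:pointwise} over $\R^m\setminus\om$ and using \eqref{eq:parseval} proves \eqref{eq:Zu1}.

Since $|y-x|_1\ge|y|_1-|x|_1$ and $e^{2a|x|_1}\le2^me_2(x)$, the bound \eqref{eq:pointwise} also gives
\begin{equation}\label{eq:W}
|w(y)|\le We^{-a|y|_1},\qquad W^2:=2^mC_\alpha^2\int_\om|v_\alpha|^2e_2 .
\end{equation}
For $k\in\Z^m$, let $w_k(y):=\cha(y)\,w(y+2dk)$. By \eqref{eq:W}, the series $\sum_kw_k$ converges uniformly. Its $n$th Fourier coefficient on $\om$ is
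\[
\frac{\hat w(\tilde n)}{|\om|}=\overline{\mu_\alpha(\tilde n)}\,\frac{\hat v(\tilde n)}{|\om|}=\overline{\mu_\alpha(\tilde n)}\,\gamma(v)_n ,
\]
because the translates of $\om$ tile $\R^m$ and $v$ is supported in $\overline\om$. Thus $\sum_kw_k=\Gamma^\dagger(K_\alpha^*)v$, and
\[
\big\|\cha\big(\K_\alpha^*-\Gamma^\dagger(K_\alpha^*)\big)v\big\|_2^2=\Big\|\sum_{k\ne0}w_k\Big\|_2^2,\qquad
\big\|\out\K_\alpha^*v\big\|_2^2=\sum_{k\ne0}\|w_k\|_2^2 .
\]
These two numbers differ by $\sum'\int w_j\overline{w_k}$, whose modulus is at most $W^2\Sigma(d)$ by \eqref{eq:W}. Taking suprema over $u$, we find
\begin{equation}\label{eq:cross}
\big|(\cZ_{u,2}^\alpha)^2-(\cZ_{u,1}^\alpha)^2\big|\le W^2\,\Sigma(d).
\end{equation}
Lemma \ref{lem:lattice} and \eqref{eq:parseval} turn this into \eqref{eq:Zu2}.
\end{proof}

\section{The constants, and the Kawahara equation}\label{sec:constants}

\subsection{A closed form for use in computations}

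Lemma \ref{lem:lattice} was arranged to be short, and its constant is generous. In a computation one should use the exact value of $\Sigma(d)$.

\begin{prop}\label{prop:exact}
We have
\[
a^m\Sigma(d)=\Big(\frac{1+q}{1-q}+\frac{4adq}{(1-q)^2}\Big)^m-2\Big(1+\frac{2adq}{1-q}\Big)^m+2(1-q)^m-1 .
\]
In \eqref{eq:Zu2}, $C(d)$ may be replaced by $2^mq^{-2}\Sigma(d)$. If $|v_\alpha|$ is even in each variable, it may be replaced by $q^{-2}\Sigma(d)$.
\end{prop}

\begin{proof}
For $y\in\om$ let $b_k:=e^{-a|y+2dk|_1}$. Summing geometric series gives
\[
S:=\sum_{k\in\Z^m}b_k=\prod_{i=1}^m\frac{e^{-a|y_i|}+qe^{a|y_i|}}{1-q},
\qquad\text{while}\qquad {\sum}'b_jb_k=S^2-2b_0S+2b_0^2-\sum_{k\in\Z^m}b_k^2 .
\]
The first three terms are products of functions of one variable. They integrate to the first three terms of the formula, divided by $a^m$, because $a\int_{-d}^de^{-2a|t|}dt=1-q$ and $a\int_{-d}^de^{2a|t|}dt=q^{-1}-1$. The last sum integrates to $\int_{\R^m}e^{-2a|y|_1}dy=a^{-m}$.

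The first replacement is \eqref{eq:cross}. For the second, insert $|y-x|_1\ge|y|_1-\sigma(y)\cdot x$ in \eqref{eq:pointwise}. By evenness, $\int|v_\alpha|^2e^{2a\sigma(y)\cdot x}dx=\int|v_\alpha|^2e_2$, so \eqref{eq:W} holds without the factor $2^m$.
\end{proof}

For the Kawahara soliton of \cite[Section 6]{CLN}, we have $m=1$, $J=\{0\}$, and $v_0$ is even. Proposition \ref{prop:exact} gives the constant
\[
q^{-2}\Sigma(d)=\frac{4d}{(1-q)^2}+\frac2{a(1-q)}\ \le\ 4d+\frac{4e^{-ad}}{a(1-e^{-3ad/2})}+\frac2{a(1-e^{-2ad})},
\]
where the right-hand side is the constant derived in \cite[Section 6.1.2]{CLN}. The inequality holds because $2ad\le 2\sinh(ad)=e^{ad}(1-q)$, so that
\[
\frac{4d}{(1-q)^2}-4d\le\frac{8dq}{(1-q)^2}\le\frac{4e^{-ad}}{a(1-q)}\le\frac{4e^{-ad}}{a(1-e^{-3ad/2})}.
\]
The proof of Theorem \ref{th:Zu} treats each $u$ separately, so it also applies on the subspace of even functions used there.

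\subsection{When the decay constants exist}

\begin{prop}\label{prop:converse}
If \eqref{eq:decay} holds for one $\alpha\in J$, then $l$ has no zero in $T_{a/(2\pi)}$.
\end{prop}

\begin{proof}
The function $g(\zeta):=\int\overline{f_\alpha(x)}e^{2\pi ix\cdot\zeta}dx$ is holomorphic in this tube and equals $\mu_\alpha$ on $\R^m$. So $l(\zeta)g(\zeta)=(2\pi i\zeta)^\alpha$ throughout the tube, and every zero of $l$ in the tube has a vanishing coordinate. Suppose $\zeta^0$ is such a zero. The polynomial $\lambda\mapsto l(\lambda\zeta^0)$ vanishes at $1$ but not at $0$. Take $\zeta$ close to $\zeta^0$ with no vanishing coordinate. By Hurwitz's theorem, $l(\lambda\zeta)=0$ for some $\lambda$ close to $1$. Then $\lambda\zeta$ is a zero of $l$ in the tube with no vanishing coordinate, a contradiction.
\end{proof}

\begin{remark}
Take $m=2$, $\G(u)=u^2$ and $l(\xi)=(1+\xi_1^2+\xi_2^2)^2(1+\xi_1^2\xi_2^2)$. Assumption \ref{ass} and the assumptions of \cite{CLN} hold, but $l(t,i/t)=0$ for all $t>0$. Hence no constants satisfy \eqref{eq:decay}, and \cite[Lemma 3.7]{CLN} needs the tube condition as a hypothesis. Its proof treats the zero set of $l$ as finite, which is correct only for $m=1$. Elliptic problems, including the application in \cite{CLN}, are unaffected, and analyticity in a tube is assumed in the later work \cite{stab}.
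\end{remark}

\section{Conclusion}

The passage from the cube to $\R^m$ rests on two facts: $\B$ is a finite matrix plus an identity, and the periodic solution is the sum of the translates of the solution on $\R^m$. Compactness explains why a good matrix $B^N$ should exist, but plays no part in certifying one. Our proof of Theorem \ref{th:Zu} uses the symbol only through \eqref{eq:decay}, so it applies unchanged to any Fourier multiplier whose kernel satisfies that bound.

\end{document}
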